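# The Dong–Yan formula as an isomorphism: critical groups of line graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Yan found a formula for the number of spanning trees of $L(S_r(G))$, the line graph of the $r$-fold subdivision of a connected graph $G$. This number is the order of the critical group. We strengthen their formula to an isomorphism of groups, for every connected graph and all subdivision lengths. The group is the cokernel of an explicit matrix of optimal size, built from the flows and degrees of $G$, and the determinant of this matrix is the Dong–Yan formula. The construction extends to all graphs with a clique decomposition. We also determine the invariant factors, for every $r$, when all degrees are $1$ or $k$ and when $G$ is semiregular bipartite. This includes the regular bipartite case left open by Berget, Manion, Maxwell, Potechin and Reiner.

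## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. Throughout, $G=(V,E)$ is connected with at least two edges, $d_v$ is the degree of $v$, and $t(G)$ is the number of spanning trees. Let $\beta=|E|-|V|+1$. Let $\lambda$ be the number of leaves of the *bridge tree*, obtained by contracting every edge that is not a bridge. Thus $\lambda=0$ if $G$ is bridgeless, and $\lambda\ge2$ otherwise. Put
$$\mu=\beta+\max(0,\lambda-2).$$

For $\mathbf r=(r_e)\in\mathbb Z_{\ge0}^E$, let $S_{\mathbf r}(G)$ be obtained by inserting $r_e$ vertices in each edge $e$. We write $S_r(G)$ when all $r_e$ equal $r$. For $e=uv$ put
$$\rho_e=r_e+\frac1{d_u}+\frac1{d_v}.$$

The *critical group* of a connected graph $\Gamma$ with Laplacian $\Delta$ is
$$K(\Gamma)=\mathbb Z_0^{V(\Gamma)}/\Delta\mathbb Z^{V(\Gamma)},$$
where the subscript $0$ denotes vectors with coordinate sum zero. Its order is $t(\Gamma)$.

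### Known results

The main theorem of Dong and Yan [7] is equivalent to
$$t(L(S_{\mathbf r}(G)))=\prod_{v\in V}d_v^{\,d_v-2}\sum_{T}\ \prod_{e\notin T}\rho_e ,\tag{1}$$
where $T$ runs over the spanning trees of $G$. They state it for constant $r$; the general form follows by applying the case $r=0$ to $S_{\mathbf r}(G)$. They used it to prove Yan's conjecture on graphs whose degrees are all $1$ or $k$. Gong and Jin [8] treated the formula by electrical networks. Dong [6] extended it to graphs with a clique decomposition, and Zhou and Bu [12] studied weighted versions. These results count trees, so they determine only the order of the critical group.

The strongest results on the group itself that I know of are due to Berget, Manion, Maxwell, Potechin and Reiner [2], for simple $G$ and $r=0$:

- If $G$ is bridgeless, then $K(L(G))$ can be generated by $\beta$ elements.
- They compute $K(L(G))$ modulo prime powers that divide $d_u+d_v$ for every edge $uv$.
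- If $G$ is regular and nonbipartite, they determine $K(L(G))$ from $K(G)$.
- If $G$ is regular bipartite or semiregular bipartite, they obtain exact sequences, but not the group.

The regular bipartite case is recorded as open in [10, 11], which treat special families. For regular $G$ and $r=1$, Chen and Zhang [3] showed that $K(G)$ is a quotient of $K(L(S_1(G)))$ when $G$ is nonbipartite. They also found the minimum number of generators when $G$ is bridgeless.

### New results

Our first theorem strengthens (1) with no additional hypothesis.

**Theorem 1.** *For every connected $G$ there is an explicit $\mu\times\mu$ matrix $M(\mathbf r)$, whose entries are integer polynomials of degree at most one in the $r_e$, such that*
$$K(L(S_{\mathbf r}(G)))\cong\operatorname{coker}M(\mathbf r)\qquad\text{for all }\mathbf r.$$
*Up to sign, its determinant is the right side of (1).*

*If $\lambda\le2$, in particular if $G$ is bridgeless, then*
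$$M(\mathbf r)_{ij}=m_i'\,m_j\sum_{e\in E}\rho_e\,z_i'(e)\,z_j(e).\tag{2}$$
*Here $(z_j)$ and $(z'_i)$ are two bases of the lattice of integer flows of $G$. The list $m_1,\dots,m_\beta,m'_1,\dots,m'_\beta$ consists of $d_v-2$ copies of $d_v$ for each $v$ with $d_v\ge3$, together with ones. None of these data depend on $\mathbf r$.*

*If $\lambda>2$, the matrix has $\lambda-2$ further rows and columns, and is given by (4) below.*

In particular, $K(L(S_{\mathbf r}(G)))$ can always be generated by $\mu$ elements, which extends the bound of [2] to all graphs. The size $\mu$ is optimal (Section 4). Theorem 1 is a case of Theorem 4, which treats arbitrary clique decompositions and allows weights.

For a finite abelian group $B$, write $B\cong\bigoplus_{i\ge1}\mathbb Z/\mathrm{inv}_i(B)$, where $\mathrm{inv}_{i+1}(B)$ divides $\mathrm{inv}_i(B)$ and the list is padded with ones. Put $\kappa_i=\mathrm{inv}_i(K(G))$, so $\kappa_i=1$ for $i>\beta$. A bracket $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

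The next theorem is the group version of Yan's conjecture.

**Theorem 2.** *Suppose that $G$ has $\ell\ge0$ vertices of degree $1$, has $n$ vertices of degree $k\ge3$, and has no other vertices. If $\ell=0$, assume that $G$ is not bipartite. Let $r\ge0$ and $q=rk+2$. Then*
$$\mathrm{inv}_i\big(K(L(S_r(G)))\big)=k^{[i\le\beta+\ell-2]}\;q^{[i\le\beta]}\;\kappa_i ,$$
*with one exception: if $\ell=0$ and $n$ is odd, the value at $i=\beta-1$ is doubled and the value at $i=\beta$ is halved. In particular, for $\ell\ge2$,*
$$K(L(S_r(G)))\cong(\mathbb Z/k)^{\ell-2}\oplus\bigoplus_{i=1}^{\beta}\mathbb Z/(kq\kappa_i).$$

The case $\ell=r=0$ with $G$ simple is the result of [2].

Now let $G$ be bipartite with sides $V_1,V_2$ of sizes $n_1,n_2$. Suppose all degrees in $V_1$ equal $a\ge2$ and all degrees in $V_2$ equal $b\ge2$. Put
$$g=\gcd(a,b),\qquad \delta=\gcd(a,b,n_1,n_2),\qquad \chi=\mathbf 1_{V_1}-\mathbf 1_{V_2}.$$
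Let $\Delta'$ be the Laplacian of $G$ with the diagonal values $a$ and $b$ interchanged. Writing $f(U)=\sum_{v\in U}f_v$, define
$$\Lambda=\Big\{f\in\mathbb Z^V:\ \big(f(V_1),f(V_2)\big)\in\mathbb Z\cdot\tfrac{\delta}{g}(b,-a)\Big\},\qquad \Phi(G)=\Lambda/(\Delta'\mathbb Z^V+\mathbb Z\chi).$$
We shall see that $\Phi(G)$ is a well-defined finite group. It does not involve $r$.

**Theorem 3.** *For such $G$ and every $r\ge0$, put $c=a+b+rab$. Then*
$$\mathrm{inv}_i\big(K(L(S_r(G)))\big)=\mathrm{inv}_i(\Phi(G))\cdot\begin{cases}c,&i<\beta,\\ c\delta/g,&i=\beta,\\ 1,&i>\beta.\end{cases}$$
*If $a=b=k$, then $\Phi(G)$ is the following subquotient of $K(G)$:*
$$\Phi(G)=\{f\in K(G): f(V_1)\equiv0 \pmod{\gcd(k,n_1)}\}\,/\,\langle\chi\rangle .$$
*If moreover $\gcd(k,n_1)=1$, then $K(G)\cong\mathbb Z/k\oplus\Phi(G)$.*

Theorems 2 and 3 together cover all connected regular graphs of degree at least $3$.

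**Sources of ideas.** The description of critical groups by flow lattices is from [1]. Replacing cliques by stars is used for counting in [8], and for critical groups by Corrales and Valencia [5], following Lorenzini's blow-up. Weighted cycle matrices for subdivisions appear in [4]. Elimination along an ordering of a bridgeless graph, and reduction modulo degree sums, are used in [2]. The main new ingredient here is a two-colouring of half-edges that produces a pair of mutually dual lattices.

## 2. Clique decompositions

Let $X$ be a connected simple bipartite graph with at least one edge. Call the vertices on one side *points* and those on the other side *cliques*, and let $P$ be the set of points. Assume that each clique $v$ has degree $d_v\ge2$. Let $I_v$ be the set of edges of $X$ at $v$, and let $v(h)$ be the clique on an edge $h$. In Sections 2 and 3, the parameters $\beta,\lambda,\mu$ are those of $X$.

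Let $\mathcal O$ be an integral domain. Give each edge $h$ of $X$ a unit $w_h\in\mathcal O^\times$, and assume that
$$D_v=\sum_{h\in I_v}w_h\ne0$$
for every clique $v$. For Theorem 1 only $\mathcal O=\mathbb Z$ and $w_h=1$ are needed, and then $D_v=d_v$. Indeterminate weights are covered by taking a Laurent polynomial ring.

Define a weighted graph $\Gamma$ on $P$ as follows. For each clique $v$ and each pair of distinct $h,h'\in I_v$, join the points of $h$ and $h'$ by an edge of weight $w_hw_{h'}$. Let $\Delta$ be the weighted Laplacian of $\Gamma$, and put $K(\Gamma)=\mathcal O_0^P/\Delta\mathcal O^P$.

Put $A_v=\mathcal O_0^{I_v}$ and $A=\bigoplus_vA_v$. On $A$ define a pairing, with values in the fraction field of $\mathcal O$, and a map $\sigma=(\sigma_p)_{p\in P}$ by
$$\langle\xi,\eta\rangle=\sum_h\frac{\xi_h\eta_h}{w_hD_{v(h)}},\qquad \sigma_p(\xi)=\sum_{h\text{ at }p}\xi_h .$$
Since $X$ is connected, $\sigma(A)=\mathcal O^P_0$. The kernel $Z$ of $\sigma$ is the module of flows on $X$, with edges directed from cliques to points. For a nonempty set $F\subseteq P$ put
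$$Z_F=\{\xi\in A:\ \sigma_p(\xi)=0\text{ for all }p\notin F\}.$$
Then $Z$ and $Z_F$ are free, of ranks $\beta$ and $\beta+|F|-1$.

A *colouring* splits each $I_v$ into two nonempty classes, red and blue, and selects one *reference* edge in each class. Let $h\in I_v$ be a non-reference edge, and let $h_0$ be the reference of its class. Define the linear form
$$\varphi_h(\xi)=\frac{\xi_h}{w_h}-\frac{\xi_{h_0}}{w_{h_0}},\tag{3}$$
and give it the colour of $h$. There are exactly $d_v-2$ forms at $v$.

A *coordinate system* on a free module is a basis of its dual. A colouring together with a set $F$ is *admissible* if:

- the red forms are part of a coordinate system on $Z$;
- the blue forms are part of a coordinate system on $Z_F$.

Given two such coordinate systems, let $(z_j)$ and $(z_i')$ be the dual bases of $Z$ and $Z_F$. Put $m_j=D_v$ if the $j$th coordinate on $Z$ is a red form at $v$, and $m_j=1$ otherwise. Define $m'_i$ in the same way from the blue forms.

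**Theorem 4.**

(a) *There is an admissible colouring with a set $F=\{p_0,\dots,p_{\mu-\beta}\}$ of $\mu-\beta+1$ points.*

(b) *For any such choice, the $\mu\times\mu$ matrix $M$ defined by*
$$M_{ij}=m_i'm_j\langle z'_i,z_j\rangle\quad(1\le j\le\beta),\qquad M_{i,\beta+j}=m_i'\,\sigma_{p_j}(z'_i)\quad(1\le j\le\mu-\beta)\tag{4}$$
*has entries in $\mathcal O$, and $K(\Gamma)\cong\operatorname{coker}M$.*

(c) *Up to a unit of $\mathcal O$,*
$$\det M=\prod_vD_v^{\,d_v-2}\sum_{T}\prod_{h\notin T}\frac1{w_hD_{v(h)}},$$
*where $T$ runs over the spanning trees of $X$.*

Square presentation matrices of the same module have the same determinant up to a unit. So (b) and (c) recover the weighted spanning tree enumerator of $\Gamma$ up to a unit, and recover $t(\Gamma)$ exactly in the unweighted case.

## 3. Proof of Theorem 4

### Constructing the colouring

We use the $st$-numbering theorem of Lempel, Even and Cederbaum [9]. It says that if $st$ is an edge of a 2-connected graph, then the vertices can be ordered with $s$ first and $t$ last so that every other vertex has both an earlier and a later neighbour.

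A *half-edge* is an incident pair $h=(v,e)$. For a flow $z$, let $z_h$ be the flow out of $v$ along $e$.

**Lemma 5.** *Let $Y$ be a simple connected bridgeless graph with at least one edge. Fix a root $o$ and a unit $w_h$ on each half-edge. The half-edges can be coloured red and blue, with one reference of each colour at each vertex other than $o$, so that the following holds.*

*Define $\varphi_h$ by (3) for non-reference half-edges not at $o$, and put $\varphi_h(z)=z_h$ for half-edges at $o$. Then the red forms are a coordinate system on the flows of $Y$, and so are the blue forms. If $o$ is not a cut vertex, exactly one half-edge at $o$ is blue.*

*Proof.* Order the blocks as $B_1,B_2,\dots$ so that $o\in B_1$ and each later $B_j$ meets the union of the earlier blocks in a single vertex $o_j$. Put $o_1=o$. Every block is 2-connected, and each $v\ne o$ lies in $B_j-o_j$ for exactly one $j$.

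In $B_j$, choose an edge $o_jt_j$ and an $st$-numbering from $o_j$ to $t_j$. Direct that edge from $t_j$ to $o_j$, and direct all other edges from earlier to later vertices. Every vertex of $B_j-o_j$ then has an entering edge and a leaving edge in $B_j$.

Colour leaving half-edges red and entering half-edges blue. Then, at each $v\in B_j-o_j$, choose one entering and one leaving half-edge in $B_j$. Exchange their colours and make them the references at $v$. The red forms are now indexed by the leaving half-edges other than the blue references.

Prescribe arbitrary values for the red forms. We show that exactly one flow has these values. A flow on $Y$ is the same as a flow on each block, so we treat the blocks in order.

In $B_j$, the forms first determine the values on the edges leaving $o_j$. Indeed, either $o_j=o$, or both references at $o_j$ lie in an earlier block. Now visit the other vertices $v$ of $B_j$ in increasing order. The values on edges entering $v$ in $B_j$ are already known, including the value on the red reference. The forms at $v$ then determine the values on all edges leaving $v$ in $B_j$ except the blue reference. Conservation at $v$ within $B_j$ determines that last value.

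Each edge receives a value exactly once, at its tail. Conservation at $o_j$ within $B_j$ follows from conservation at the other vertices of $B_j$. This proves existence and uniqueness.

For the blue forms, reverse all edges, and in each block visit $o_j$ first and then the other vertices in decreasing order. Finally, each block containing $o$ has exactly one edge entering $o$, which gives the last assertion. ∎

*Proof of Theorem 4(a).* Give each half-edge at a clique the weight of its edge, and give all other half-edges weight $1$. We apply Lemma 5 and keep the colours and references at the cliques.

If $X$ is bridgeless, take $Y=X$, let $o$ be any point, and put $F=\{o\}$. Then $Z_F=Z$, and the lemma gives admissibility.

Otherwise, consider the components of $X$ minus its bridges that are leaves of the bridge tree. Each contains a point, since it either has an edge or is a single vertex of degree one in $X$. Choose points $p_0,\dots,p_{\lambda-1}$, one in each. Form $Y$ by joining a new vertex $o$ to these points.

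Both sides of every bridge of $X$ contain a chosen point, so $Y$ is bridgeless. Also $Y-o=X$ is connected. Apply Lemma 5, number the points so that the blue half-edge at $o$ leads to $p_{\lambda-1}$, and put $F=\{p_0,\dots,p_{\lambda-2}\}$.

If the red coordinates at $o$ vanish, then by conservation the flow vanishes on all edges at $o$. These flows are exactly the elements of $Z$, so the remaining red forms are a coordinate system on $Z$.

Restriction to $X$ identifies the flows whose blue coordinate at $o$ vanishes with the elements of $Z_F$. So the remaining blue forms are a coordinate system on $Z_F$. ∎

### Two dual lattices

Let $A^R$ consist of those $\xi\in A$ with $\varphi_h(\xi)\in D_{v(h)}\mathcal O$ for every red form $\varphi_h$. Define $A^B$ in the same way from the blue forms.

**Lemma 6.** *The pairing $\langle\ ,\ \rangle$ identifies $A^R$ with $(A^B)^*=\operatorname{Hom}(A^B,\mathcal O)$.*

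*Proof.* Everything is an orthogonal direct sum over the cliques. So fix a clique $v$, and write $d=d_v$ and $D=D_v$.

We first show that the pairing takes values in $\mathcal O$. An element of $A_v^R$ can be written as $\xi=\alpha w+\xi'$, where $\alpha\in\mathcal O$ and $D$ divides $\xi'_h$ for every red $h$. Similarly, an element of $A^B_v$ is $\eta=\alpha'w+\eta'$, where $D$ divides $\eta'_h$ for every blue $h$. Since $\sum\eta_h=0$ and $\sum\xi'_h=-\alpha D$,
$$\sum_h\frac{\xi_h\eta_h}{w_h}=\sum_h\frac{\xi'_h\eta_h}{w_h}=-\alpha\alpha'D+\sum_h\frac{\xi'_h\eta'_h}{w_h}\in D\mathcal O.$$
Thus $\langle\xi,\eta\rangle\in\mathcal O$.

It remains to show that the determinant of the pairing is a unit. Fix $h_1\in I_v$. In the basis $\mathbf 1_h-\mathbf 1_{h_1}$ $(h\neq h_1)$ of $A_v$, the Gram determinant is
$$D^{1-d}\Big(\prod_{h\ne h_1}w_h^{-1}\Big)\Big(1+\sum_{h\ne h_1}\frac{w_h}{w_{h_1}}\Big)=D^{2-d}\prod_hw_h^{-1}.$$

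The entries $\xi_h$ other than the one at the blue reference are coordinates on $A_v$. A triangular change of coordinates shows that the red forms are part of a coordinate system on $A_v$. Hence a basis of $A_v^R$ is obtained from a basis of $A_v$ by multiplying one vector by $D$ for each red form. The same holds for blue.

There are $d-2$ forms in all. So the determinant of the pairing on $A^R_v\times A^B_v$ is a unit times $D^{d-2}D^{2-d}$, which is a unit. ∎

### The isomorphism

*Proof of Theorem 4(b).* By admissibility, the red forms take arbitrary values on $Z$, and the blue forms take arbitrary values on $Z_F$. Hence
$$A=A^R+Z=A^B+Z_F.\tag{5}$$
Moreover, $Z^R=Z\cap A^R$ has basis $(m_jz_j)$, and $Z_F^B=Z_F\cap A^B$ has basis $(m_i'z_i')$.

For $h\in I_v$ and $p\in P$, define
$$\tau_h=w_h\big(D_v\mathbf 1_h-w|_{I_v}\big)\in A_v,\qquad \tau_p=\sum_{h\text{ at }p}\tau_h.$$
For $h'\in I_v$ we have $(\tau_h)_{h'}/w_{h'}=D_v[h=h']-w_h$. Therefore $\tau_h\in A^R$, and $\langle\tau_h,\eta\rangle=\eta_h$ for all $\eta\in A$. Together with the definition of $\Gamma$, this gives
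$$\tau_p\in A^R,\qquad\langle\tau_p,\cdot\rangle=\sigma_p,\qquad\sigma(\tau_p)=\Delta\mathbf 1_p .$$

Let $W$ be the span of all the $\tau_p$. Since $\sigma$ identifies $A/Z$ with $\mathcal O_0^P$, we have $K(\Gamma)\cong A/(Z+W)$. By (5) and the inclusion $W\subseteq A^R$,
$$K(\Gamma)\cong A^R/(Z^R+W).\tag{6}$$

Since $F$ is nonempty, $(\sigma_p)_{p\notin F}$ maps $A$ onto $\mathcal O^{P\setminus F}$, with kernel $Z_F$. By (5), its restriction to $A^B$ is still onto. We obtain a split exact sequence
$$0\to Z_F^B\to A^B\to\mathcal O^{P\setminus F}\to0 .$$
Dualizing and using Lemma 6 gives
$$A^R/\operatorname{span}\{\tau_p:p\notin F\}\cong(Z_F^B)^*.$$

By (6), $K(\Gamma)$ is therefore the quotient of $(Z^B_F)^*$ by the functionals $\langle\,\cdot\,,m_jz_j\rangle$ for $j\le\beta$ and the functionals $\sigma_p$ for $p\in F$. The latter sum to zero on $Z_F$, so $\sigma_{p_0}$ can be omitted. Evaluating the remaining functionals on the basis $(m'_iz'_i)$ gives the columns of $M$. ∎

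*Proof of Theorem 4(c).* Extracting the row factors $m'_i$ and the column factors $m_j$ contributes $\prod_vD_v^{d_v-2}$.

The remaining determinant changes only by a unit if $(z_i')$ is replaced by another basis of $Z_F$. Use the basis $z_1,\dots,z_\beta,\zeta_1,\dots,\zeta_{\mu-\beta}$, where $\sigma(\zeta_j)=\mathbf 1_{p_j}-\mathbf 1_{p_0}$. The matrix becomes block triangular. Its diagonal blocks are the Gram matrix of $Z$ and an identity matrix.

Up to a unit, we may compute the Gram determinant in a basis of fundamental cycles. The maximal minors of that basis are $\pm1$ on complements of spanning trees and $0$ elsewhere. The Cauchy–Binet formula gives the stated sum. ∎

## 4. Proof of Theorem 1

Take $\mathcal O=\mathbb Z$ and $w_h=1$. Let $X_{\mathbf r}$ be the incidence graph whose points are the edges of $S_{\mathbf r}(G)$ and whose cliques are the vertices of $S_{\mathbf r}(G)$ of degree at least two. The associated graph $\Gamma$ is $L(S_{\mathbf r}(G))$.

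The graph $X_{\mathbf 0}$ is isomorphic to $G$ with each non-pendant edge subdivided once. So it has the same $\beta$ and $\lambda$ as $G$. Choose a colouring, a set $F$ and coordinate systems for $X_{\mathbf 0}$ by Theorem 4(a).

The graph $X_{\mathbf r}$ arises from $X_{\mathbf 0}$ by stretching each point $e$ into a path with $r_e+1$ points and $r_e$ cliques of degree two. Give each new clique one red and one blue edge. Both are references, so no new forms appear. If $e\in F$, replace it in $F$ by one end of its path.

Each $\xi\in Z_F$ for $X_{\mathbf 0}$ extends uniquely to an element of $Z_F$ for $X_{\mathbf r}$, and the values of $\sigma$ on $F$ are unchanged. Along the path replacing $e$, the extension is a constant flow whose value $\xi(e)$ does not depend on $\mathbf r$. This identifies the modules $Z_F$, and also the modules $Z$, for all $\mathbf r$. Hence the colouring stays admissible, with the same bases and multipliers.

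Each new clique on the path of $e$ adds $\xi(e)\eta(e)$ to $\langle\xi,\eta\rangle$. So the matrix (4) is an integer polynomial of degree at most one in $\mathbf r$. By Theorem 4(b), its cokernel is $K(L(S_{\mathbf r}(G)))$.

Along the whole path of $X_{\mathbf r}$ corresponding to a non-pendant edge $e=uv$, the numbers $1/D_{v(h)}$ sum to
$$\frac1{d_u}+2r_e\cdot\frac12+\frac1{d_v}=\rho_e.$$
If $\lambda\le2$, then $Z_F=Z$ is the flow lattice of $G$. Flows vanish on pendant edges, so (4) becomes (2).

Finally, a spanning tree of $X_{\mathbf r}$ is obtained by choosing a spanning tree $T$ of $G$ and deleting one edge from the path of each $e\notin T$. Thus Theorem 4(c) gives the right side of (1). This proves Theorem 1, and with it (1). ∎

**Optimality of the size.** Let $G$ be any graph with $\lambda\le2$. Take a prime $p$ dividing no degree, and choose the $r_e$ so that every $\rho_e\equiv0\pmod p$. By (2), $M(\mathbf r)\equiv0\pmod p$, so the group needs $\mu$ generators.

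For every $\lambda\ge3$ and $\beta\ge0$, there is a graph with these parameters, with all degrees $1$ or $3$, and with exactly $\lambda$ vertices of degree one. For $\beta=0$ take a tree. For $\beta\ge1$ take a cycle of length $\lambda+2\beta-2$, add $\beta-1$ disjoint chords, and attach a pendant edge at each remaining vertex. By Theorem 2, its group needs $\beta+\lambda-2=\mu$ generators.

**Example.** Let $G$ consist of three parallel edges, oriented alike. Both $Z^R$ and $Z_F^B$ consist of the flows whose three values are congruent modulo $3$. In the basis $(1,1,-2)$, $3(0,1,-1)$,
$$M(\mathbf r)=\begin{pmatrix}4+r_1+r_2+4r_3&6+3r_2+6r_3\\6+3r_2+6r_3&12+9r_2+9r_3\end{pmatrix}.$$
For $\mathbf r=(0,1,1)$ the line graph is the wheel with four spokes. Formula (1) gives the number $45$, while $M$ gives the group $\mathbb Z/15\oplus\mathbb Z/3$.

## 5. Invariant factors

In this section $r$ is constant and $K=K(L(S_r(G)))$. We recover $K$ from a quotient and a subgroup, using the following fact.

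**Lemma 7.** *For a finite abelian group $B$ and an integer $c\ge1$,*
$$\mathrm{inv}_i(B)=\mathrm{inv}_i(B/cB)\cdot\mathrm{inv}_i(cB).$$

*Proof.* Put $f_i=\mathrm{inv}_i(B)$. The groups $B/cB$ and $cB$ are direct sums of cyclic groups of orders $\gcd(f_i,c)$ and $f_i/\gcd(f_i,c)$, respectively. Both sequences are divisibility chains. ∎

### A presentation

Let $\Pi\cong K\oplus\mathbb Z$ be the cokernel of the full Laplacian of $L(S_r(G))$. Then $K$ is the subgroup of elements of degree zero, where the degree is the coordinate sum.

Let $h=(v,e)$ be a half-edge of $G$ with $d_v\ge2$. Let $x_h\in\Pi$ be the class of the edge of $S_r(G)$ that lies on $e$ and meets $v$. Put
$$s_v=\sum_{h\text{ at }v}x_h,\qquad y_h=d_vx_h-s_v,\qquad\text{so that}\quad\sum_{h\text{ at }v}y_h=0.$$
Write $\bar h$ for the other half of $e$. Then $\Pi$ is generated by the $x_h$, with defining relations
$$y_h=0\quad(e\text{ pendant}),\qquad\quad x_{\bar h}=x_h+ry_h,\quad y_{\bar h}=-y_h\quad(e\text{ not pendant}).\tag{7}$$

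To see this, let $e_0,\dots,e_r$ be the pieces of $e$, starting at $v$. The Laplacian relations at $e_0,\dots,e_{r-1}$ say exactly that $e_j=x_h+jy_h$ for all $j$. The relation at $e_r$ then says $y_h+y_{\bar h}=0$, or $y_h=0$ if $e$ is pendant.

By (7) and connectivity, $K$ is generated by the differences $x_h-x_{h'}$ with $h,h'$ at the same vertex.

Suppose $h$ is at a vertex $v$ of degree $a\ge2$ and $\bar h$ is at a vertex $u$ of degree $b\ge2$. Put
$$\alpha=1+ra,\qquad\gamma=1+rb,\qquad c=a+b+rab,$$
so that $\alpha\gamma=1+rc$. Substitution shows that the two relations for this edge are equivalent to
$$x_{\bar h}=\alpha x_h-rs_v,\qquad cx_h=s_u+\gamma s_v.\tag{8}$$
If $a=b=k$ and $q=rk+2$, then (7) also gives
$$s_u-s_v=qy_h.\tag{9}$$

### Proof of Theorem 2

Counting degrees gives $(k-2)n=2\beta+\ell-2$. Every edge outside a spanning tree has $\rho_e=q/k$. So (1) gives
$$|K|=k^{\beta+\ell-2}q^\beta\, t(G).\tag{10}$$

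**Case $\ell\ge1$.** The subgroup $kK$ is generated by the elements $k(x_h-x_{h'})=y_h-y_{h'}$, with $h,h'$ at the same vertex. Modulo $kK$, all $y_h$ at one vertex therefore agree. We also have $y_{\bar h}=-y_h$, and some $y_h$ is zero. By connectivity, every $y_h$ lies in $kK$. Hence $kK$ is exactly the subgroup generated by the $y_h$.

*The quotient $K/kK$.* Setting all $y_h=0$ in $\Pi$ leaves one generator $x_e$ for each edge of $G$. The relations are $kx_e=s_v$ whenever $e$ meets a vertex $v$ of degree $k$. In particular, all the elements $kx_e$ are equal. To remove the summand $\mathbb Z$, set $x_{e_*}=0$ for one edge $e_*$. This gives
$$K/kK\cong(\mathbb Z/k)^E\big/\langle x_{e_*},\ s_v\ (d_v=k)\rangle.$$

These $n+1$ vectors are independent modulo every prime $p\mid k$. Indeed, suppose $c_*x_{e_*}+\sum c_vs_v=0$ over $\mathbb F_p$. Summing the coordinates gives $c_*=0$. A pendant edge then gives $c_v=0$ for some $v$, and each non-pendant edge $uv$ gives $c_u+c_v=0$. So all coefficients vanish. Therefore
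$$K/kK\cong(\mathbb Z/k)^{|E|-n-1}=(\mathbb Z/k)^{\beta+\ell-2},$$
and (10) gives $|kK|=q^\beta t(G)$.

*The subgroup $kK$.* Orient $G$. Map $\mathbb Z^E$ onto $kK$ by sending each pendant edge to $0$, and each other edge to $y_h$, where $h$ is its tail half. This map kills the cut lattice, because $\sum_{h\text{ at }v}y_h=0$. By (9), it also kills $qz$ for every integer flow $z$.

The quotient of $\mathbb Z^E$ by the cut lattice is the dual of the flow lattice, and $K(G)$ is the cokernel of the Gram matrix $C$ of the flow lattice [1]. Hence $kK$ is a quotient of
$$\operatorname{coker}(qC)\cong\bigoplus_{i\le\beta}\mathbb Z/(q\kappa_i).$$
The two groups have the same order, so they are isomorphic. Lemma 7, with $k$ in place of $c$, completes this case.

**Case $\ell=0$.** Here $c=kq$ and $\alpha=\gamma=q-1$. Also $\beta\ge2$, $\gamma^2\equiv1\pmod c$ and $\gamma q\equiv q\pmod c$.

*The quotient $K/cK$.* In $\Pi/c\Pi$, the second relation in (8) reads $s_u=-\gamma s_v$. Any two vertices of $G$ are joined by a walk of even length, because $G$ is connected and not bipartite. So these relations say exactly that all $s_v$ equal one element $s$ with $qs=0$. In particular, $\gamma s=-s$.

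The first relation in (8) leaves one generator for each edge. The remaining relations are the vertex relations $\sum_{h\text{ at }v}x_h-s=0$.

Choose a rooted spanning tree, with bipartition $U_1,U_2$. Replace the relation at the root by the combination of all vertex relations with coefficient $1$ on $U_1$ and $-\gamma$ on $U_2$. These coefficients are units modulo $c$. In this combination:

- each vertex contributes $-s$;
- an edge between $U_1$ and $U_2$ contributes $-rs$;
- an edge inside $U_1$ contributes $qx_h-rs$;
- an edge inside $U_2$ contributes $-qx_h-rs$.

The combined relation is thus
$$qx_*=(n+r|E|)s=\tfrac{nq}2s,$$
where $x_*$ is a signed sum of the generators of a nonempty set of non-tree edges.

The other $n-1$ vertex relations eliminate the generators of the tree edges, working from the leaves to the root. We may take $x_*$ as one of the $\beta$ remaining edge generators. Hence $\Pi/c\Pi\cong(\mathbb Z/c)^{\beta-1}\oplus B$, where
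$$B=\big\langle x_*,s\ \big|\ qs=0,\ qx_*=\tfrac{nq}2s\big\rangle\cong\begin{cases}(\mathbb Z/q)^2,&n\text{ even},\\ \mathbb Z/(2q)\oplus\mathbb Z/(q/2),&n\text{ odd}.\end{cases}$$
The relation $cx_*=0$ is redundant here, since $knq/2=q|E|$. If $n$ is odd, then $k$ and $q$ are even, and $2q$ divides $c$.

Cancelling one summand $\mathbb Z/c$ gives
$$K/cK\cong(\mathbb Z/c)^{\beta-2}\oplus B.$$
By (10), $|cK|=t(G)$.

*The subgroup $cK$.* By (8), $c\Pi$ lies in the span of the $s_v$, which all have degree $k$. So $cK$ lies in the subgroup $S$ generated by the differences $s_u-s_v$.

Summing (9) over the edges $uv$ at a vertex $v$ gives $\sum(s_u-s_v)=0$. These are the Laplacian relations of $G$, so $S$ is a quotient of $K(G)$. Since $|cK|=t(G)$, it follows that $cK=S\cong K(G)$. Lemma 7 completes the proof. ∎

### Proof of Theorem 3

Put $\nu=\gcd(n_1,n_2)$. Since $an_1=bn_2$, we have $n_1=\nu b/g$ and $n_2=\nu a/g$. Also $\delta=\gcd(g,\nu)$. For each edge $e$, write $x_e=x_h$, where $h$ is its half at $V_1$.

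**Step 1: the quotient $K/cK$.** Work in $\Pi/c\Pi$, where $\alpha$ and $\gamma$ are inverse units. The second relation in (8) says exactly that there is an element $s$ with $s_v=s$ on $V_1$ and $s_u=-\gamma s$ on $V_2$. Using the first relation in (8), the vertex relations become
$$\sum_{e\ni v}x_e=s\quad(v\in V_1),\qquad\sum_{e\ni u}x_e=-\gamma s\quad(u\in V_2).$$

Replace one of these by the sum of the first family minus the sum of the second. This relation is $(n_1+\gamma n_2)s=0$. The others eliminate the generators on a spanning tree.

Now $n_1+\gamma n_2=\nu c/g$, and $\gcd(c,\nu c/g)=c\delta/g$. So $\Pi/c\Pi\cong(\mathbb Z/c)^\beta\oplus\langle s\rangle$, where $s$ has order $c\delta/g$. Therefore
$$K/cK\cong(\mathbb Z/c)^{\beta-1}\oplus\mathbb Z/(c\delta/g).\tag{11}$$

**Step 2: a surjection $\Phi(G)\to cK$.** Define $\theta:\mathbb Z^V\to\Pi$ by $\theta(f)=\sum_vf_vs_v$. By (8), its image contains $c\Pi$. The element $\theta(f)$ lies in $K$ exactly when $f$ belongs to
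$$\Lambda_0=\{f\in\mathbb Z^V:\ af(V_1)+bf(V_2)=0\}.$$

For $f\in\Lambda_0$, write $(f(V_1),f(V_2))=j\,(b/g,-a/g)$ with $j\in\mathbb Z$. The image of $\theta(f)$ in $\Pi/c\Pi$ is $j(c/g)s$, which vanishes exactly when $\delta\mid j$. Since $K\cap c\Pi=cK$, we obtain $\theta(\Lambda)=cK$. Note also that $[\Lambda_0:\Lambda]=\delta$.

The columns of $\Delta'$ lie in $\Lambda_0$ with $j=\pm g$, and $\chi$ lies in $\Lambda_0$ with $j=\nu$. So all of them lie in $\Lambda$, and $\Phi(G)$ is well defined.

We check that $\theta$ kills these vectors. Summing the second relation in (8) over the edges $uv$ at $v\in V_1$ gives
$$\sum s_u=(c-a\gamma)s_v=bs_v.$$
The same holds on $V_2$ with $a$ and $b$ interchanged, so $\theta\Delta'=0$. Also, summing (7) over the half-edges $h$ at $V_1$ gives
$$\theta(\chi)=\sum_h(x_h-x_{\bar h})=-r\sum_hy_h=0.$$
Thus $\theta$ induces a surjection $\Phi(G)\to cK$.

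**Step 3: the orders agree.** Put
$$t'=a^{n_2-n_1-1}\,b^{n_1-n_2-1}\,t(G).$$
Every edge has $\rho_e=c/(ab)$, so (1) gives $|K|=c^\beta t'$. By (11), $|cK|=gt'/\delta$.

Delete the row and column of one vertex of $V_1$ from $\Delta'$ and from the Laplacian of $G$. Let $N$ be the remaining $(n_1-1)\times n_2$ block of the adjacency matrix. By Schur complements, the two determinants are
$$a^{n_2-n_1+1}\det(abI-NN^{\mathsf T})\qquad\text{and}\qquad b^{n_2-n_1+1}\det(abI-NN^{\mathsf T}),$$
respectively. The second equals $t(G)$, so the first equals $a^2t'$, which is nonzero.

The primitive vector $\omega$ with entries $a/g$ on $V_1$ and $b/g$ on $V_2$ satisfies $\Delta'\omega=0$. Hence the symmetric matrix $\Delta'$ has rank $|V|-1$, and its adjugate is a multiple of $\omega\omega^{\mathsf T}$. The minor just computed shows that the adjugate is $g^2t'\,\omega\omega^{\mathsf T}$.

The torsion subgroup of $\operatorname{coker}\Delta'$ is $\Lambda_0/\Delta'\mathbb Z^V$. Its order is the greatest common divisor of the entries of the adjugate, which is $g^2t'$.

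Next, $\Delta'\mathbf 1_{V_1}=b\chi$ and $\Delta'\mathbf 1_{V_2}=-a\chi$. The kernel of $\Delta'$ is spanned by $\omega$, so any $f$ with $\Delta'f\in\mathbb Z\chi$ is constant on each side. It follows that $\chi$ has order exactly $g$ in $\operatorname{coker}\Delta'$. Consequently
$$|\Phi(G)|=\frac{g^2t'}{\delta g}=|cK|,$$
and $\Phi(G)\cong cK$. Lemma 7 and (11) give the stated invariant factors.

Finally, let $a=b=k$. Then $\Delta'$ is the Laplacian of $G$ and $\delta=\gcd(k,n_1)$, which gives the description of $\Phi(G)$ as a subquotient of $K(G)$. Suppose $\delta=1$. The homomorphism $K(G)\to\mathbb Z/k$ given by $f\mapsto f(V_1)$ sends $\chi$, an element of order $k$, to the unit $n_1$. So $\langle\chi\rangle$ is a direct summand, and $K(G)\cong\mathbb Z/k\oplus\Phi(G)$. ∎

## References

1. R. Bacher, P. de la Harpe and T. Nagnibeda, The lattice of integral flows and the lattice of integral cuts on a finite graph, *Bull. Soc. Math. France* 125 (1997), 167–198.
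2. A. Berget, A. Manion, M. Maxwell, A. Potechin and V. Reiner, The critical group of a line graph, *Ann. Comb.* 16 (2012), 449–488; arXiv:0904.1246.
3. H. Chen and F. Zhang, The critical group of a clique-inserted graph, *Discrete Math.* 319 (2014), 24–32.
4. S. Chen and S. K. Ye, Critical groups for homeomorphism classes of graphs, *Discrete Math.* 309 (2009), 255–258.
5. H. Corrales and C. E. Valencia, Arithmetical structures on graphs, arXiv:1604.02502.
6. F. Dong, Formulas counting spanning trees in line graphs and their extensions, arXiv:1907.07376.
7. F. Dong and W. Yan, Expression for the number of spanning trees of line graphs of arbitrary connected graphs, *J. Graph Theory* 85 (2017), 74–93; arXiv:1507.08022.
8. H. Gong and X. Jin, A simple formula for the number of spanning trees of line graphs, *J. Graph Theory* 88 (2018), 294–301.
9. A. Lempel, S. Even and I. Cederbaum, An algorithm for planarity testing of graphs, in *Theory of Graphs* (Rome, 1966), Gordon and Breach, 1967, 215–232.
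10. J. Machacek, *The critical group of a line graph: the bipartite case*, undergraduate thesis, University of Minnesota.
11. J. T. Zhang, *Laplacians associated with regular bipartite graphs and application to finite projective planes*, Research Science Institute report, MIT, 2014.
12. J. Zhou and C. Bu, The enumeration of spanning tree of weighted graphs, *J. Algebraic Combin.* 54 (2021), 75–108.
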